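# A short proof of the Anantharaman–Silberman entropy bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in full generality, of the Anantharaman–Silberman lower bound for the entropy of semiclassical measures on compact locally symmetric spaces. Each eigenfunction is lifted to two functions on $\Gamma\backslash G$, using two opposite models of the representation it generates. On every $K$-orbit the two lifts are related by a Fourier-type transform, and the bound follows from the uncertainty principle for this transform.

## 1. The theorem, and what is new

Let $G$ be a connected semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $\Gamma$ a cocompact lattice, possibly with torsion. Let $\mathfrak a$ be a maximal abelian subspace of $\mathfrak k^\perp$, where orthogonality refers to the Killing form. Put $A=\exp\mathfrak a$ and $M=Z_K(\mathfrak a)$, and let $m_\alpha$ be the multiplicity of the root $\alpha$. We extend linear forms on $\mathfrak a$ to $\mathfrak g$ by orthogonal projection. They then vanish on $\mathfrak k$ and on the root spaces, and they define covectors at the origin of $G/K$.

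Give $\mathbf X=\Gamma\backslash G$ its Haar probability measure $dx$, and write $R(g)v(x)=v(xg)$. Let $\psi_j\in L^2(\mathbf X/K)$ be normalized joint eigenfunctions of the invariant differential operators, with spectral parameters $\nu_j\in\mathfrak a^*_{\mathbb C}$. Assume that
$$\hbar:=|\nu_j|^{-1}\to0,\qquad \hbar\nu_j\to i\Lambda,\qquad \Lambda\in\mathfrak a^*\ \text{regular}.$$

A *semiclassical measure* $\mu$ is a limit of the microlocal lifts of the $\psi_j$ along a subsequence, to which we pass. It is an $A$-invariant probability measure on the energy layer $\Gamma\backslash(G\cdot\Lambda)\cong\mathbf X/M$. We regard it as an $M$-invariant measure on $\mathbf X$. We use the definition only in the form
$$\langle Q\psi_j,\psi_j\rangle\longrightarrow\int q(g\cdot\Lambda)\,d\mu(\Gamma g),\tag{1}$$
where $Q$ is a semiclassical differential operator on $\mathbf X/K$ with principal symbol $q$. Polynomial symbols are allowed because the $\psi_j$ are eigenfunctions of $\hbar^2\Delta$ with bounded eigenvalues.

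**Theorem 1** (Anantharaman–Silberman [AS]). *Let $X\in\mathfrak a$ and $\chi=\max_\alpha\alpha(X)$. The entropy of $\mu$ under right translation by $e^X$, on $\mathbf X$ or on $\mathbf X/M$, satisfies*
$$h_{KS}(\mu,X)\ \ge\ \Theta:=\sum_{\alpha:\ \alpha(X)\ge\chi/2}m_\alpha\Big(\alpha(X)-\frac\chi2\Big).$$

This is the main result of [AS], Theorem 1.7 in the arXiv version. Their Theorem 1.6 is the same statement in symplectic language: on the energy layer, the flow of an invariant Hamiltonian $H$ is the flow of $X=dH(\Lambda)$, whose nontrivial Lyapunov exponents are the $\alpha(X)$.

**Earlier proofs.** In negative curvature, Anantharaman [A1] proved that the entropy is positive, and Anantharaman and Nonnenmacher [AN] gave an explicit bound. Applied here, their method gives the sum over all positive roots, negative terms included.

Anantharaman and Silberman remove the negative terms by a dispersive estimate for products of about $|\log\hbar|$ propagators and cutoffs [AS, Theorem 1.12]. Its proof uses an adapted pseudodifferential calculus, iterated WKB expansions, stationary phase and the Cotlar–Stein lemma. Anantharaman [A2] gave a shorter proof of that estimate, again by iterated WKB expansions and Cotlar–Stein. This is the simplest earlier route that I know. Both routes must be completed by the argument of [AN], which uses an entropic uncertainty inequality, Egorov's theorem up to the Ehrenfest time, and approximate subadditivity of quantum entropies. Rivière [R] proved the analogous bound for linear maps of tori.

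**What is new.** The contribution is the proof, which uses none of these tools. It contains no propagator, no long operator product and no asymptotic expansion. The dispersive estimate of [AS] is bypassed, not reproved: its role is taken by Lemma 3, which concerns one explicit oscillatory integral. All entropies are those of ordinary partitions and positive measures, so subadditivity is exact.

Beyond the definitions, the inputs are:

- textbook facts about spherical principal series;
- the basic $L^2$ bound for oscillatory integral operators;
- the fibre entropy inequality, used only to pass from $\mathbf X$ to $\mathbf X/M$.

**Borrowed ideas.** Playing the past against the future by an uncertainty principle is the strategy of [AN]. Positive representation-theoretic lifts come from Wolpert, Lindenstrauss and Silberman–Venkatesh; see [SV]. Localized vectors come from Nelson–Venkatesh [NV]. The functional $\ell$ below is a Patterson–Sullivan distribution, and these are known to be asymptotic to microlocal lifts [AZ, HHS]. Dyatlov and Zahl [DZ] reduce to a similar boundary integral on hyperbolic manifolds. The final counting argument is in the spirit of Brooks [B].

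## 2. Two models and the kernel between them

We drop the index $j$. Limits refer to $j\to\infty$, and constants do not depend on $j$.

We may assume $X\ne0$. Put $a=e^X$ and $S(x)=xa$. The entropy on $\mathbf X$ exceeds that on $\mathbf X/M$ by at most the supremum of the topological entropies of the fibres [LW]. These vanish because $S^t(xm)=S^t(x)m$. So we work on $\mathbf X$.

Choose the positive roots so that $\alpha(X)\ge0$ for $\alpha>0$, and let $\rho$ be their half sum with multiplicities. Let $N_\pm$ be the corresponding opposite unipotent groups and put $P_\pm=MAN_\pm$. Thus $G/P_\pm\cong K/M$. Give $G$ a left-invariant, right-$K$-invariant Riemannian metric. It induces metrics on $\mathbf X$, $K$ and $K/M$.

Taking adjoints of invariant differential operators shows that $-\bar\nu=w\nu$ for some Weyl element $w$. Since $\hbar\nu\to i\Lambda$ and $\Lambda$ is regular, eventually $w=1$. So we may assume $\nu=i\lambda$ with $\lambda$ real and regular.

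Let $\pi_\pm$ be the action of $G$ by left translation on functions satisfying
$$f(g\,m\,e^Hn)=e^{-(\pm\rho+i\lambda)(H)}f(g)\qquad(m\in M,\ H\in\mathfrak a,\ n\in N_\pm).$$
We use the following standard facts [K, Chapter VII; H, Chapter IV].

- Restriction to $K$ realizes $\pi_\pm$ unitarily on $L^2(K/M)$, with smooth vectors $C^\infty(K/M)$. Restriction to $N_\mp$ realizes it unitarily on $L^2(N_\mp)$.
- For regular real $\lambda$, both representations are irreducible.
- In both, the diagonal matrix coefficient of $1\in L^2(K/M)$ is the spherical function $\varphi_\lambda$. This expresses the Weyl invariance of $\varphi_\lambda$.

Also $\langle R(g)\psi,\psi\rangle=\varphi_\lambda(g)$, since the left side is a normalized bi-$K$-invariant eigenfunction with parameter $i\lambda$. Hence there are unitary $G$-maps
$$I_\pm:(\pi_\pm,L^2(K/M))\to\mathcal V:=\overline{\operatorname{span}}\,R(G)\psi,\qquad I_\pm1=\psi .$$
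For $b\in C^\infty(\mathbf X)$, acting on $L^2(\mathbf X)$ by multiplication, put $T_b=I_+^*\,b\,I_-$. Then
$$\|T_b\|\le\|b\|_\infty,\qquad \pi_+(g)\,T_b\,\pi_-(g)^{-1}=T_{R(g)b}.\tag{2}$$
In particular $\mathcal A:=T_1$ is a unitary intertwining operator.

### Coordinates

Choose a basis $Y_i\in\mathfrak g_{\alpha_i}$, $1\le i\le J$, of $\mathfrak n_+$. Let $\bar Y_i\in\mathfrak g_{-\alpha_i}$ be the Killing-dual basis of $\mathfrak n_-$. Put
$$\chi_i=\alpha_i(X),\qquad \bar n_\xi=\exp\sum\xi_i\bar Y_i,\qquad n_\eta=\exp\sum\eta_iY_i .$$
Then $\xi$ and $\eta$ are coordinates on $G/P_+$ and $G/P_-$. Up to fixed normalizations, $\pi_+$ acts on $L^2(d\xi)$ and $\pi_-$ on $L^2(d\eta)$.

Fix a small $r_0\in(0,1)$. For $|\xi|_\infty,|\eta|_\infty\le2r_0$ there is a smooth decomposition
$$n_\eta^{-1}\bar n_\xi=\bar n\,m\,e^{H(\xi,\eta)}n\in N_-MAN_+ .$$
Set
$$g(\xi,\eta)=n_\eta\bar n,\qquad \mathcal E(\xi,\eta)=e^{-(\rho+i\lambda)(H(\xi,\eta))}.$$
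Let $\Omega_\pm\subset G/P_\pm$ be the cubes $|\xi|_\infty\le r_0$ and $|\eta|_\infty\le r_0$.

**Lemma 2.** *There is a continuous linear functional $\ell$ on $C^\infty(\mathbf X)$, depending on $j$, such that the kernel of $T_b$ on $\Omega_+\times\Omega_-$ is the smooth function*
$$\mathcal K_b(\xi,\eta)=\ell\big(R(g(\xi,\eta))^{-1}b\big)\,\mathcal E(\xi,\eta).$$
*Moreover $|\ell(1)|\le C\hbar^{-J/2}$.*

*Proof.* Fix $j$, and let $Z\in\mathfrak g$. Differentiating (2) shows that $\mathcal K_{Zb}$ is obtained from the distribution $\mathcal K_b$ by a first-order differential operator. Up to sign, its principal part is the vector field of $Z$ on $G/P_+\times G/P_-$. These fields span the tangent spaces near the origin. Kernels of bounded operators all lie locally in one fixed Sobolev space. By induction, so do all derivatives of $\mathcal K_b$. Hence $\mathcal K_b$ is smooth near $\Omega_+\times\Omega_-$ and depends continuously on $b$. Put $\ell(b)=\mathcal K_b(0,0)$.

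Now regard the kernel as a function of two variables in $G$. It transforms like a vector of $\pi_+$ in the first variable, and is right-$N_-$-invariant in the second. By (2), $\mathcal K_b(g,g)=\ell(R(g)^{-1}b)$. For $g=g(\xi,\eta)$ we have
$$(\bar n_\xi,n_\eta)=(g\,me^Hn,\ g\,\bar n^{-1}),$$
which gives the formula.

Since $H(\xi,0)=0$, there is $c>0$ such that $\operatorname{Re}\mathcal E\ge\frac12$ for $\xi\in\Omega_+$ and $|\eta|\le c\hbar$. Applying the unitary operator $\mathcal A$ to the indicator of $\{|\eta|\le c\hbar\}$ gives $|\ell(1)|\hbar^J\le C\hbar^{J/2}$. ∎

**Lemma 3.** *If $r_0$ is small enough, then for all $t\ge0$,*
$$\|1_{a^t\Omega_+}\,\mathcal A\,1_{a^{-t}\Omega_-}\|\le C\kappa_t,\qquad \kappa_t:=\prod_{i:\ \chi_i\ge\chi/2}\hbar^{-1/2}e^{-t\chi_i}.$$

*Proof.* The two sets are the boxes $|\xi_i|\le r_0e^{-t\chi_i}$ and $|\eta_i|\le r_0e^{-t\chi_i}$. On them $\mathcal A$ has kernel $\ell(1)e^{-\rho(H)}e^{i\Phi/\hbar}$, where $\Phi=-\hbar\lambda(H)$. The Baker–Campbell–Hausdorff formula gives
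$$\Phi=\hbar\lambda\Big(\Big[\sum\eta_iY_i,\sum\xi_i\bar Y_i\Big]\Big)+O(|(\xi,\eta)|^3)=\sum_i\langle\alpha_i,\hbar\lambda\rangle\,\xi_i\eta_i+O(|(\xi,\eta)|^3).$$
The phases are bounded in $C^\infty$, and $\langle\alpha_i,\hbar\lambda\rangle\to\langle\alpha_i,\Lambda\rangle\ne0$.

Recall Hörmander's bound [S, Chapter IX, §1.1]. Consider a kernel $\beta e^{i\Phi/\hbar}$ supported in a fixed cube of $\mathbb R^d\times\mathbb R^d$. Suppose that $\beta$ and the real phase $\Phi$ are bounded in $C^\infty$, and that $\partial_\xi\partial_\eta\Phi$ stays sufficiently close to a fixed invertible matrix. Then the operator has norm $O(\hbar^{d/2})$. Indeed, integration by parts bounds the kernel of its product with its adjoint by $C(1+|\xi-\xi'|/\hbar)^{-d-1}$, and Schur's test applies.

Call $i$ *slow* if $\chi_i<\chi/2$, and *fast* otherwise. Let $d$ be the number of slow indices. Freeze the fast coordinates of $\xi$ and $\eta$, and apply the bound in the slow ones, with a fixed smooth cutoff equal to $1$ on $\Omega_+\times\Omega_-$. The resulting operator in the slow variables has norm at most
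$$C|\ell(1)|\hbar^{d/2}\le C\hbar^{-(J-d)/2},$$
uniformly in the frozen coordinates. The fast coordinates of $\xi$, and those of $\eta$, range over boxes of volume $C\prod_{\rm fast}e^{-t\chi_i}$. Cauchy–Schwarz in these coordinates finishes the proof. ∎

## 3. All localized vectors have the same limit

Call a sequence of smooth unit vectors $v\in\mathcal V$ *localized* if
$$\|(\hbar Z-i\Lambda(Z))v\|\to0\qquad\text{for every }Z\in\mathfrak g .$$

Differentiating the definition of $\pi_\pm$ gives, on $K/M$,
$$\hbar\,\pi_\pm(Z)=i\hbar\lambda(\operatorname{Ad}(k^{-1})Z)+\hbar D_Z^\pm .\tag{3}$$
Here $D_Z^\pm$ is a first-order differential operator independent of $j$. Up to sign, its principal part is the vector field of $Z$ on $G/P_\pm$. Put
$$\sigma_Z(k)=\Lambda(\operatorname{Ad}(k^{-1})Z).$$
These functions separate the points of $K/M$, because the stabilizer of the regular element $\Lambda$ in $K$ is $M$.

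**Lemma 4.** *For either sign, a sequence of smooth unit vectors $I_\pm f$ is localized if and only if $\hbar\|\nabla f\|_2\to0$ and $|f|^2dk$ tends weakly to the point mass at $eM$.*

*Proof.* By (3), the conditions for $Z\in\mathfrak k$ say exactly that $\hbar\|\nabla f\|_2\to0$. Given this, the remaining conditions say that $\|(\sigma_Z-\sigma_Z(e))f\|_2\to0$ for all $Z$. This is concentration at $eM$. ∎

**Proposition 5.** *If $v$ is localized, then $|v|^2dx\to\mu$ weakly.*

*Proof.* Fix $b\in C^\infty(\mathbf X)$.

*Step 1: asymptotically, $\int b|v|^2$ does not depend on $v$.* Multiply $R(g(\xi,\eta))b$ by a cutoff in $(\xi,\eta)$ and expand in a Fourier series. On $\Omega_+\times\Omega_-$ this gives
$$R(g(\xi,\eta))b=\sum_{p,q\in\mathbb Z^J}e^{ip\cdot\xi+iq\cdot\eta}\,b_{pq}.$$
The $b_{pq}$ are independent of $j$ and decay rapidly in $C^\infty(\mathbf X)$. Their sum is $b$, since $g(0,0)=e$. Lemma 2, applied to the function $R(g(\xi,\eta))b$, gives
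$$\ell(b)\,\mathcal E(\xi,\eta)=\sum_{p,q}e^{ip\cdot\xi}\,\mathcal K_{b_{pq}}(\xi,\eta)\,e^{iq\cdot\eta}.$$

For $r\le r_0$, let $1_r$ be the indicator of the cube of radius $r$ in either variable. Let $\mathcal E_r$ be the operator with kernel $1_r(\xi)\mathcal E(\xi,\eta)1_r(\eta)$. Subtracting the last identity from $\mathcal K_b=\sum\mathcal K_{b_{pq}}$ and using (2), we get
$$\|1_rT_b1_r-\ell(b)\mathcal E_r\|\le Cr\sum_{p,q}(|p|+|q|)\|b_{pq}\|_\infty=C_b\,r .$$

Write $v=I_+f_+=I_-f_-$. By Lemma 4 we can let $r\to0$ so slowly that $\|f_\pm-1_rf_\pm\|\to0$. With $z=\langle\mathcal E_rf_-,f_+\rangle$, we obtain
$$\int b|v|^2=\langle T_bf_-,f_+\rangle=\ell(b)z+o(1).$$
The case $b=1$ gives $\ell(1)z\to1$. Therefore
$$\int b|v|^2=\ell(b)/\ell(1)+o(1).$$
So it suffices to find one localized sequence for which $\int b|v|^2\to\mu(b)$.

*Step 2: one such sequence.* We claim that for each fixed $f\in L^2(K/M)$,
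$$\int b\,|I_+f|^2\longrightarrow\int_{\mathbf X}\int_Kb(xk^{-1})\,|f(k)|^2\,dk\,d\mu(x).\tag{4}$$
By Stone–Weierstrass we may assume that $f$ is a polynomial in the $\sigma_Z$. Replace each $\sigma_Z$ by $-i\hbar Z$, in any order, to obtain a differential operator $Q$ on $\mathbf X$. By (3), $\|Q\psi-I_+f\|\to0$.

Now $\int b|Q\psi|^2=\langle\widetilde Q\psi,\psi\rangle$, where
$$\widetilde Q=\int_KR(k)\,Q^*bQ\,dk$$
is a semiclassical differential operator on $\mathbf X/K$. At the point $gk^{-1}$, the vector field $Z$ projects to a tangent vector of $G/K$ on which the covector $g\cdot\Lambda$ takes the value $\sigma_Z(k)$. So the principal symbol of $\widetilde Q$ at $g\cdot\Lambda$ is $\int_Kb(gk^{-1})|f(k)|^2dk$. Thus (1) gives (4).

Finally, take smooth unit vectors $f$ whose supports shrink to $eM$. The right side of (4) then tends to $\mu(b)$, since $\mu$ is $M$-invariant. If $f$ runs through this family slowly enough as $j\to\infty$, then $\hbar\|\nabla f\|_2\to0$ and $\int b|I_+f|^2\to\mu(b)$. The sequence $I_+f$ is localized by Lemma 4. ∎

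## 4. The two lifts

Put
$$\delta=\hbar|\log\hbar|,\qquad \tau=\Big\lfloor\frac{|\log\hbar|-2\log|\log\hbar|}{\chi}\Big\rfloor .$$
Then
$$\hbar/\delta\to0,\qquad \delta e^{\chi\tau}\to0,\qquad \kappa_\tau=e^{-\Theta\tau+o(\tau)}.\tag{5}$$

Fix a smooth $\phi_0\ge0$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The function $\phi(k)=\phi_0(\operatorname{dist}(k,e)/\delta)$ on $K$ is conjugation invariant. Define
$$f(k)=c\int_M\phi(km)\,dm,\qquad v_\pm=I_\pm f,\qquad \mu_\pm=|v_\pm|^2dx,$$
where $c>0$ is chosen so that $\|f\|_2=1$.

The integral defining $f$ is supported in the $\delta$-ball about $eM$. It is at least a constant times $\delta^{\dim M}$ on the $\delta/4$-ball, and its gradient is $O(\delta^{\dim M-1})$. Hence $\|\nabla f\|_2\le C/\delta$. By Lemma 4, both $v_+$ and $v_-$ are localized.

**Lemma 6.** *For every choice of integers $t=t_j\in[0,\tau]$, we have $S^{\pm t}_*\mu_\pm\to\mu$.*

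*Proof.* We treat the upper sign; the other is symmetric. We have $S^t_*\mu_+=|R(a^{-t})v_+|^2dx$. By Proposition 5 it suffices to show that $R(a^{-t})v_+$ is localized. For $Z\in\mathfrak g_\alpha$, including the case $\alpha=0$,
$$\|(\hbar Z-i\Lambda(Z))R(a^{-t})v_+\|=e^{t\alpha(X)}\|(\hbar Z-i\Lambda(Z))v_+\| .$$
If $\alpha$ is negative or zero, this tends to $0$ because $v_+$ is localized.

If $\alpha>0$, then $\Lambda(Z)=0$. The function $\hbar\lambda(\operatorname{Ad}(k^{-1})Z)$ and the vector field of $Z$ on $G/P_+$ both vanish at $eM$, so both are $O(\delta)$ on the support of $f$. By (3),
$$\|\hbar Zv_+\|\le C(\delta+\hbar\delta\|\nabla f\|_2+\hbar)\le C\delta .$$
Since $\delta e^{\chi\tau}\to0$, the result follows. ∎

Next we relate $v_+$ to $v_-$. We first cut off $\mathcal A$ near the diagonal without increasing its norm.

Let $\varepsilon>0$ be a small constant, to be fixed in Lemma 8. Choose a real $u\in C^\infty(K/M)$ with $\|u\|_2=1$, supported within $\varepsilon$ of $eM$. Put $u_l(k)=u(lk)$ and
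$$\mathcal A'=\int_Ku_l\,\mathcal A\,u_l\,dl .$$
Since $\int_Ku_l^2\,dl=1$ pointwise, Cauchy–Schwarz gives
$$\|1_{\Sigma_+}\mathcal A'1_{\Sigma_-}\|\le\|1_{\Sigma_+}\mathcal A1_{\Sigma_-}\|\le1\tag{6}$$
for all Borel sets $\Sigma_\pm\subset K/M$.

The operator $\mathcal A'$ is the average of the $K$-conjugates of $u\mathcal Au$, which has a smooth kernel by Lemma 2. So $\mathcal A'$ is right convolution by a smooth bi-$M$-invariant function $\omega$ on $K$. Its kernel at $(k,k')$ is $\omega(k'^{-1}k)$, and $\omega$ is supported within $2\varepsilon$ of $M$. Define an operator on $L^2(\mathbf X)$ by
$$W=\int_K\omega(k)R(k)\,dk .$$
For $E\subset\mathbf X$ and $x\in\mathbf X$, let $E_x\subset K/M$ be the closure of $\{kM:xk\in E\}$.

**Lemma 7.** *We have $\|Wv_+-v_-\|\to0$. For all Borel sets $E,F\subset\mathbf X$,*
$$\|1_FW1_E\|\le\sup_x\|1_{E_x}\mathcal A'1_{F_x}\| .\tag{7}$$
*In particular $\|W\|\le1$.*

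*Proof.* Since $\phi$ is conjugation invariant and $\omega$ is bi-$M$-invariant,
$$\omega*f=c\,\phi*\omega=f*\omega .$$
Hence $Wv_+=I_+(\omega*f)=I_+\mathcal A'f$, while $v_-=I_+\mathcal Af$.

By Lemma 4, both $f$ and $\mathcal Af$ concentrate at $eM$. So multiplication by $u_l$ acts on each of them as the scalar $u(l)$, up to an $L^2$ error that is $o(1)$ uniformly in $l$. Therefore
$$\mathcal A'f=\int_Ku(l)^2dl\cdot\mathcal Af+o(1)=\mathcal Af+o(1).$$
This proves the first claim.

For (7), note that
$$Wv(xk')=\int_K\omega(k'^{-1}k)\,v(xk)\,dk .$$
Thus $W$ acts on the function $k\mapsto v(xk)$ by averaging over $M$ and then applying the transpose of $\mathcal A'$. Now integrate over $x$, using $\|v\|^2=\int_{\mathbf X}\int_K|v(xk)|^2dk\,dx$. ∎

## 5. Entropy

Let $\mathcal P$ be a finite Borel partition of $\mathbf X$ whose cells have diameter less than $\varepsilon$ and $\mu$-null boundaries. Put
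$$\mathcal P_\pm=\bigvee_{t=0}^{\tau}S^{\mp t}\mathcal P .$$

**Lemma 8.** *If $\varepsilon$ is small enough, then $\|1_FW1_E\|\le C\kappa_\tau$ for all $E\in\mathcal P_+$ and $F\in\mathcal P_-$.*

*Proof.* Let $B$ be the closed $\varepsilon$-ball about $e$ in $G$. Since $\mathbf X$ is compact, for small $\varepsilon$ the map $g\mapsto yg$ is injective on $B\cup aBa^{-1}\cup a^{-1}Ba$ for every $y\in\mathbf X$.

Suppose $y,yg\in E$ with $g\in B$, and put $g_t=a^{-t}ga^t$. For $0\le t\le\tau$ we have
$$S^t(y)g_t=S^t(yg)\in S^t(y)B .$$
Injectivity and induction on $t$ give $g_t\in B$. Thus $g\in a^\tau Ba^{-\tau}$. The same argument applies to $F$, with $a^{-1}$ in place of $a$.

Cover $K$ by a fixed finite family of sets of diameter less than $\varepsilon$. By the previous paragraph, $E_x$ and $F_x$ are unions of boundedly many pieces
$$\Sigma_+\subset k_+a^{\tau}BP_+/P_+,\qquad \Sigma_-\subset k_-a^{-\tau}BP_-/P_-$$
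respectively, where $k_\pm\in K$ and $\Sigma_\pm$ lies within $\varepsilon$ of $k_\pm M$. By (7) it suffices to bound $1_{\Sigma_+}\mathcal A'1_{\Sigma_-}$.

This operator vanishes unless $k_-^{-1}k_+$ is within $4\varepsilon$ of $M$. Multiplying $k_+$ on the right by an element of $M$ does not change $k_+a^\tau BP_+$. So we may assume that $k_-^{-1}k_+$ is within $4\varepsilon$ of $e$. Write
$$k_-^{-1}k_+=p_-^{-1}p_+,$$
with $p_\pm\in P_\pm$ at distance $O(\varepsilon)$ from $e$. Put $g=k_+p_+^{-1}=k_-p_-^{-1}$.

The map $\operatorname{Ad}(a^{\mp\tau})$ is bounded on the Lie algebra of $P_\pm$, uniformly in $\tau$. So $a^{\mp\tau}p_\pm a^{\pm\tau}$ is also at distance $O(\varepsilon)$ from $e$. For $\varepsilon$ small compared with $r_0$, it follows that
$$\Sigma_\pm\subset g\,a^{\pm\tau}\,(a^{\mp\tau}p_\pm a^{\pm\tau})BP_\pm/P_\pm\subset g\,a^{\pm\tau}\Omega_\pm .$$
By (6), the equivariance (2), and Lemma 3,
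$$\|1_{\Sigma_+}\mathcal A'1_{\Sigma_-}\|\le\|1_{ga^\tau\Omega_+}\mathcal A1_{ga^{-\tau}\Omega_-}\|=\|1_{a^\tau\Omega_+}\mathcal A1_{a^{-\tau}\Omega_-}\|\le C\kappa_\tau .\qquad∎$$

**Proof of Theorem 1.** Write $\operatorname{Ent}(\cdot,\cdot)$ for the Shannon entropy of a measure and a partition, and put $\mathsf H_\pm=\operatorname{Ent}(\mu_\pm,\mathcal P_\pm)$.

*Upper bound.* Fix an integer $q\ge1$ and let $\mathcal Q_\pm=\bigvee_{t=0}^{q-1}S^{\mp t}\mathcal P$. The cells of $\mathcal Q_\pm$ have $\mu$-null boundaries. Since Lemma 6 holds for every choice of the $t_j$, its convergence is uniform in $t$. Subadditivity therefore gives
$$\mathsf H_\pm\le\sum_{0\le i\le\tau/q}\operatorname{Ent}(S_*^{\pm iq}\mu_\pm,\mathcal Q_\pm)=\frac\tau q\operatorname{Ent}(\mu,\mathcal Q_\pm)+o(\tau).$$
Letting $j\to\infty$ and then $q\to\infty$, we obtain
$$\limsup\mathsf H_\pm/\tau\le h_{KS}(\mu,\pm X)=h_{KS}(\mu,X).\tag{8}$$

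*Lower bound.* For $s\ge0$, let $E_s$ be the union of the cells of $\mathcal P_+$ of $\mu_+$-mass at least $e^{-s}$. Define $F_s$ in the same way from $\mathcal P_-$ and $\mu_-$. Each set consists of at most $e^s$ cells. A cell of mass $p$ is omitted exactly when $s<-\log p$, so
$$\mathsf H_+=\int_0^\infty\mu_+(E_s^c)\,ds,\qquad \mathsf H_-=\int_0^\infty\mu_-(F_s^c)\,ds .$$

Fix $0<\theta<\Theta$ and put $L=2\theta\tau$. By Lemma 8, Cauchy–Schwarz and (5), uniformly for $0\le s\le L$,
$$\|1_{F_{L-s}}W1_{E_s}\|\le Ce^{L/2}\kappa_\tau\to0 .$$
By Lemma 7,
$$v_-=W1_{E_s}v_++W1_{E_s^c}v_++o(1),\qquad \|W\|\le1 .$$
Hence $\|1_{F_{L-s}}v_-\|\le\|1_{E_s^c}v_+\|+o(1)$. Squaring gives
$$\mu_+(E_s^c)+\mu_-(F_{L-s}^c)\ge1-o(1),$$
uniformly in $s$. Integrating over $0\le s\le L$, we find
$$\mathsf H_++\mathsf H_-\ge(1-o(1))\,2\theta\tau .$$
With (8) this gives $h_{KS}(\mu,X)\ge\theta$. Let $\theta\uparrow\Theta$. ∎

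**Remark (Haar components).** For $G=SL_n(\mathbb R)$, let $X_1,\dots,X_n$ be the permutations of $\operatorname{diag}(n-1,-1,\dots,-1)$. Theorem 1 gives $h_{KS}(\mu,X_i)\ge n(n-1)/2$, half the entropy of Haar measure. Apart from $A$-invariance, this is the only information about $\mu$ used in the measure rigidity arguments of [AS, §6]. Their Haar component theorems (Theorems 1.8–1.10) therefore follow from the present proof with no change.

## References

[A1] N. Anantharaman, *Entropy and the localization of eigenfunctions*, Ann. of Math. 168 (2008), 435–475.

[A2] N. Anantharaman, *Exponential decay for products of Fourier integral operators*, arXiv:1007.2066.

[AN] N. Anantharaman and S. Nonnenmacher, *Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold*, Ann. Inst. Fourier 57 (2007), 2465–2523.

[AS] N. Anantharaman and L. Silberman, *A Haar component for quantum limits on locally symmetric spaces*, Israel J. Math. 195 (2013); arXiv:1009.4927.

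[AZ] N. Anantharaman and S. Zelditch, *Patterson–Sullivan distributions and quantum ergodicity*, Ann. Henri Poincaré 8 (2007).

[B] S. Brooks, *On the entropy of quantum limits for 2-dimensional cat maps*, Comm. Math. Phys. 293 (2010).

[DZ] S. Dyatlov and J. Zahl, *Spectral gaps, additive energy, and a fractal uncertainty principle*, Geom. Funct. Anal. 26 (2016).

[H] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[HHS] S. Hansen, J. Hilgert and M. Schröder, *Patterson–Sullivan distributions in higher rank*, arXiv:1105.5788.

[K] A. W. Knapp, *Representation Theory of Semisimple Groups*, Princeton University Press, 1986.

[LW] F. Ledrappier and P. Walters, *A relativised variational principle for continuous transformations*, J. London Math. Soc. 16 (1977).

[NV] P. D. Nelson and A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).

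[R] G. Rivière, *Entropy of quantum limits for symplectic linear maps of the multidimensional torus*, arXiv:1003.5061.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[SV] L. Silberman and A. Venkatesh, *On quantum unique ergodicity for locally symmetric spaces*, Geom. Funct. Anal. 17 (2007); arXiv:math/0407413.
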